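# Which scaling curves occur in a game? Universality and a sharp roughness exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Handina and Mazumdar argued that a learner in a strongly monotone game can often lower its equilibrium loss by restricting its model class. We correct their theorem and strengthen it from one restriction to entire scaling curves. In every smooth nondegenerate game with at least two parameters, every function of finite 2-variation is, up to rescaling, the equilibrium loss along a nested family of convex classes. In potential games no other function occurs. In general, the loss can rise by ε at most O(ε^(−p)) times as the class grows. Here p = π/arccos ρ, and ρ measures the distance from a potential game. We show that this bound is sharp.

## 1. Setting and previous results

A learner chooses θ ∈ Θ ⊂ ℝᵈ to minimize f(θ,e). The environment chooses e ∈ 𝓔 ⊂ ℝⁿ to minimize g(θ,e). Both sets are closed and convex, and Θ has nonempty interior. Throughout, f and g are C¹, and F = (∇_θ f, ∇_e g) is Lipschitz and μ-strongly monotone. Joint convexity is not assumed.

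Let b(θ) be the environment's best response, and put

$$V(\theta)=\nabla_\theta f(\theta,b(\theta)),\qquad J(\theta)=f(\theta,b(\theta)).$$

A *class* is a nonempty closed convex set C ⊂ Θ. The game on C × 𝓔 has a unique Nash equilibrium (θ_C, b(θ_C)), with learner's loss L(C) = J(θ_C). Write θ* = θ_Θ.

A *chain* is a family of classes with C_s ⊂ C_t for s < t. It is *strict* if the classes are distinct. Its *scaling curve* is t ↦ L(C_t).

### The theorem of Handina and Mazumdar

Theorem 3.4 of [1] assumes jointly convex losses with Lipschitz gradients, an interior θ*, and Db(θ*) ≠ 0. It states that if the equilibrium is not Pareto optimal, then some class has L(C) < L(Θ).

The proof first asserts that ∇J(θ*) = Db(θ*)ᵀ∇_e f is nonzero, because both factors are nonzero. This inference is valid when Db(θ*) is onto, for example when e is scalar. In general it fails, and so does the theorem.

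**Counterexample.** On ℝ × ℝ² take

$$f=\tfrac12\theta^2+e_2,\qquad g=\tfrac12(e_1-\theta)^2+\tfrac12e_2^2+\theta .$$

Both losses are convex quadratics. The field F = (θ, e₁−θ, e₂) is ½-strongly monotone, and b(θ) = (θ,0). The equilibrium is the origin, where both losses vanish. At θ = e₁ = e₂ = −½ both losses equal −3/8, so the equilibrium is not Pareto optimal. But J(θ) = θ²/2, so no restriction helps.

The correct form of the result is therefore: *if θ\* is interior and ∇J(θ\*) ≠ 0, then some restriction lowers the loss.*

### Other previous work

Singletons are classes, so some restriction helps exactly when θ* does not minimize J. This is the classical value of commitment [2]. The outcomes attainable by committing to subsets of actions are studied in [3, 4]. The follow-up [5] gives examples of non-monotonicity in prediction accuracy. In non-strategic regression, [6] obtains arbitrary patterns of ascent and descent by designing the data distribution to fit the pattern.

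The closest quantitative results concern Galerkin methods. Feischl [7] proved that the squared increments of the solutions along N nested *subspaces* sum to O(N^(1−δ)), for some δ > 0. The preprint [8] gives an explicit exponent and examples of polynomial growth, and [9] treats nonlinear problems.

To my knowledge, these works do not determine the scaling curves of a fixed game. Nor do they give the sharp estimate for nested convex sets proved below.

## 2. New results

For ℓ : [0,1] → ℝ, not necessarily continuous, define

$$\|\ell\|_{q}=\sup|\ell|+\sup_{t_0<\dots<t_m}\Big(\sum_i|\ell(t_i)-\ell(t_{i-1})|^q\Big)^{1/q}.$$

We say that ℓ has *finite q-variation* if this is finite. We say that ℓ *occurs* in a game if a + εℓ is a scaling curve for some a ∈ ℝ and ε > 0.

In the first theorem the game is arbitrary and fixed. Only the classes are chosen.

**Theorem 1 (universality).** Suppose θ* is interior, J is differentiable at θ*, and ∇J(θ*) ≠ 0.

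**(a)** Let d ≥ 2 and let ℓ₁,…,ℓ_N be any real numbers. For every small ε > 0 there are classes C₁ ⊊ … ⊊ C_N ⊊ Θ with

$$L(C_k)=L(\Theta)+\varepsilon\ell_k .$$

Each class is cut from the next by one linear inequality. For d = 1 the same holds whenever ℓ₁ < … < ℓ_N < 0.

**(b)** Let d ≥ 2 and let J be C¹ near θ*. There is c > 0 such that, whenever ‖ℓ‖₂ ≤ c, the function L(Θ) + ℓ is the scaling curve of a strict chain.

**(c)** Let J and V be C¹ near θ*. For almost every basis u₁,…,u_d and every sufficiently small (ℓ₀,…,ℓ_{d−1}), there is a ∈ Θ with

$$L\big(\Theta\cap(a+\operatorname{span}(u_1,\dots,u_k))\big)=L(\Theta)+\ell_k\qquad(0\le k<d).$$

The corrected theorem of [1] is the case N = 1, ℓ₁ = −1 of (a). Part (c) shows that specially shaped classes are not needed. If parameters are unfrozen one at a time, their frozen values alone can produce any loss profile.

The next theorem gives exact criteria and does not require θ* to be interior. "Cᵏ on Θ" means extendable to a Cᵏ function on a neighbourhood of Θ.

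**Theorem 2 (criteria).** Let J be C¹ on Θ.

**(a)** All scaling curves are nonincreasing if and only if ∇J(θ) is a nonnegative multiple of V(θ) at every interior θ ≠ θ*.

**(b)** If ∇J and V are linearly independent at some interior point, then every function of finite 2-variation occurs. If J is Cᵈ on Θ, the converse holds.

To limit the possible curves, call a game **ρ-potential with modulus γ**, where 0 ≤ ρ < 1 and γ > 0, if on Θ

$$V=\nabla P-U,\qquad P\text{ is }\gamma\text{-strongly convex},\qquad U\text{ is }\rho\gamma\text{-Lipschitz}.$$

We can take ρ = 0 when V is a gradient. This includes potential games F = ∇Φ, with P = min_e Φ.

Every game in our setting is ρ-potential for some ρ < 1. Indeed, V is μ-strongly monotone and Λ-Lipschitz for some Λ (Section 3). Take γ = Λ²/μ and P = γ|θ|²/2. The squared Lipschitz constant of γθ − V is then at most γ² − 2γμ + Λ², which gives ρ = √(1−μ²/Λ²).

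Put

$$\sigma=\arccos\rho,\qquad \beta=\frac{2\sigma}{\pi}\in(0,1],\qquad p=\frac2\beta=\frac{\pi}{\arccos\rho}.$$

**Theorem 3 (roughness bound).** Let the game be ρ-potential with modulus γ. Let C₀ ⊂ … ⊂ C_N be classes with equilibria θ₀,…,θ_N, and let E = max_k ⟨V(θ_k), θ_k−θ_N⟩. Then

$$\sum_{k=1}^N|\theta_k-\theta_{k-1}|^2\le\frac{35\,E}{\gamma(1-\rho)}\,N^{1-\beta}.\tag{1}$$

Suppose next that the equilibria of a chain lie in a compact convex set K on which J is G-Lipschitz. Put

$$R^2=\frac{70\,G^2}{\gamma(1-\rho)}\max_{\theta,\theta'\in K}\langle V(\theta),\theta-\theta'\rangle .$$

Then the loss changes by at least ε across at most (R/ε)ᵖ non-overlapping intervals.

Every scaling curve on [0,1] has finite q-variation for all q > p. If ρ = 0, it has finite 2-variation.

**Corollary.** In a potential game satisfying the hypotheses of Theorem 1(b), the functions that occur are exactly those of finite 2-variation.

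**Theorem 4 (sharpness).** Fix ρ ∈ [0,1). The following hold in quadratic games that satisfy all the hypotheses of [1] and are ρ-potential with modulus 1.

**(a)** There is c_ρ > 0 with the following property. For every N there is a game with d = 14N+2 in which ½ + ℓ_k (0 ≤ k ≤ N) is a scaling curve whenever max|ℓ_k| ≤ c_ρN^(−1/p). The equilibria lie in the ball of radius 2, on which |V| and |∇J| are bounded by absolute constants.

**(b)** For every 2 < q < p there is a single finite-dimensional game in which every function of finite q-variation occurs.

Taking alternating ℓ_k in (a) shows that both N^(1−β) and ε^(−p) in Theorem 3 are optimal, up to factors depending only on ρ. By (b), the exponent p cannot be lowered even if the constant may depend on the game and its dimension. Sharpness is over the family of ρ-potential games. We do not compute the exponent of each individual non-potential game.

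## 3. Reduction to paths

Adding the optimality conditions for b(θ) and b(θ′) gives

$$\langle\nabla_e g(\theta,b(\theta))-\nabla_e g(\theta',b(\theta')),\,b(\theta)-b(\theta')\rangle\le0 .$$

With x = (θ,b(θ)) and x′ = (θ′,b(θ′)), it follows that

$$\mu|x-x'|^2\le\langle V(\theta)-V(\theta'),\theta-\theta'\rangle\le \operatorname{Lip}(F)\,|x-x'|\,|\theta-\theta'| .$$

So b is Lipschitz, J is locally Lipschitz, and V is μ-strongly monotone and Λ-Lipschitz for some Λ.

Each loss is convex in its player's own action. Hence θ_C is characterized by

$$\theta_C\in C,\qquad\langle V(\theta_C),\xi-\theta_C\rangle\ge0\quad\text{for all }\xi\in C.\tag{2}$$

A variational inequality with a strongly monotone Lipschitz operator on a nonempty closed convex set has exactly one solution. In particular, V can vanish only at θ*, and it does vanish there if θ* is interior.

The following observation is in the spirit of revealed preference.

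**Lemma 5.** Let (θ_t), t ∈ I ⊂ ℝ, be distinct points of Θ such that

$$\langle V(\theta_t),\theta_s-\theta_t\rangle\ge0\qquad(s<t).\tag{3}$$

Then the sets C_t = {ξ ∈ Θ : ⟨V(θ_r), ξ−θ_r⟩ ≥ 0 for all r ∈ I, r ≥ t} form a strict chain with equilibria θ_t.

*Proof.* The sets are closed, convex and increasing. By (3), θ_t ∈ C_t. The constraint r = t then gives (2). Classes with distinct equilibria are distinct. ∎

If the inequalities (3) are strict, the points are automatically distinct.

## 4. Proofs of Theorems 1 and 2

### Theorem 1(a)

Translate so that θ* = 0. Then V(0) = 0.

Let d ≥ 2. Let ν = ∇J(0)/|∇J(0)|, and choose a unit vector u ⊥ ν. Put m_k = N+1−k, and fix 0 < η < μ/(ΛN(N+1)). As δ ↓ 0,

$$J(\delta(m_ku\pm\eta\nu))-J(0)=\pm\delta\eta|\nabla J(0)|+o(\delta).$$

Fix δ so small that these differences have sign ± for every k. For every small ε, the intermediate value theorem gives s_k ∈ [−η,η] such that θ_k = δ(m_k u + s_k ν) satisfies J(θ_k) = J(0) + εℓ_k.

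For i < j we have 1 + 1/N ≤ m_i/m_j ≤ N, and

$$\theta_i-\theta_j=\Big(\frac{m_i}{m_j}-1\Big)\theta_j+\delta\Big(s_i-\frac{m_i}{m_j}s_j\Big)\nu .$$

Since |θ_j| ≥ δ,

$$\langle V(\theta_j),\theta_i-\theta_j\rangle\ge\frac{\mu}{N}|\theta_j|^2-\Lambda|\theta_j|\,\delta\eta(N+1)>0 .$$

Append θ_{N+1} = 0, whose class in Lemma 5 is Θ, and apply that lemma.

For d = 1, move from 0 in the direction in which J decreases. Let θ_k be the first point where J = J(0) + εℓ_k. For i < j, the numbers θ_j, V(θ_j) and θ_i−θ_j have the same sign. So Lemma 5 applies again. ∎

### Realizing functions of finite 2-variation

**Lemma 6.** Let θ° be an interior point near which J is C¹. Suppose ∇J(θ°) and V(θ°) are linearly independent. Then there is c > 0 such that J(θ°) + ℓ is the scaling curve of a strict chain whenever ‖ℓ‖₂ ≤ c.

*Proof.* Work in the plane through θ° spanned by these two vectors. Use orthonormal coordinates (x,z) centred at θ°, with the z-axis along V(θ°). Let v₁, v₂ be the components of V along these axes. At the origin, v₁ = 0, v₂ > 0 and ∂_xJ ≠ 0.

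The function m = −v₁/v₂ is Lipschitz near the origin. Let Z(x,w) solve

$$\partial_xZ=m(x,Z),\qquad Z(0,w)=w,$$

and put Π(x,w) = (x, Z(x,w)).

On a small square about the origin, Π takes values in Θ and v₂∘Π > 0. Both Z and ∂_xZ are Lipschitz there. After shrinking the square, Gronwall's inequality gives Z(x,w′) − Z(x,w) ≥ (w′−w)/2 for w′ ≥ w. So there is K₁ > 0 such that, for w′ ≥ w,

$$\begin{aligned}\langle V(\Pi(x,w)),\Pi(x',w')-\Pi(x,w)\rangle&=v_2\,\big[Z(x',w')-Z(x,w)-\partial_xZ(x,w)(x'-x)\big]\\&\ge v_2\,\big[\tfrac12(w'-w)-K_1(x'-x)^2\big].\end{aligned}\tag{4}$$

The function J∘Π is Lipschitz. On a small enough square, its x-derivative ∂_xJ + m∂_zJ has constant sign and is bounded away from zero. Hence, for small (y,w), the equation J(Π(x,w)) = J(θ°) + y has a unique solution x = X(y,w) in the square, and X is Lipschitz. Choose K₂ > 0 such that increments satisfy

$$K_1|\Delta X|^2\le K_2(|\Delta y|^2+|\Delta w|^2).$$

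Let ‖ℓ‖₂ ≤ c. Let Ω(t) be the supremum of the sums of squared increments of ℓ over partitions of [t,1]. Then 0 ≤ Ω ≤ c², and Ω(s) − Ω(t) ≥ |ℓ(s)−ℓ(t)|² for s < t. Define

$$w_t=4K_2\Omega(t)+c^2(1-t),\qquad x_t=X(\ell(t),w_t),\qquad\theta_t=\Pi(x_t,w_t).$$

For small c, these points are defined and K₂w_t ≤ ¼. By construction, J(θ_t) = J(θ°) + ℓ(t).

For s < t we have w_s − w_t > 4K₂|ℓ(s)−ℓ(t)|². Therefore

$$K_1(x_s-x_t)^2\le K_2|\ell(s)-\ell(t)|^2+K_2(w_s-w_t)^2<\tfrac12(w_s-w_t).$$

By (4), condition (3) holds strictly. Apply Lemma 5. ∎

### Theorem 1(b)

Translate so that θ* = 0. Use the construction of part (a) with N = 1 and ℓ₁ = 0, letting η and δ tend to 0. It gives points θ° → 0 with J(θ°) = J(0) and θ°/|θ°| → u.

The cosine of the angle between V(θ°) and θ° is at least μ/Λ. The cosine of the angle between ∇J(θ°) and θ° tends to ⟨ν,u⟩ = 0. So V(θ°) and ∇J(θ°) are eventually independent, and Lemma 6 applies. ∎

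### Theorem 1(c)

Let A = DV(θ*), so that ⟨Ax,x⟩ ≥ μ|x|². Let ν = ∇J(θ*) and S_k = span(u₁,…,u_k).

For a near θ*, the implicit function theorem gives a C¹ solution θ_k(a) ∈ a + S_k of the condition V(θ_k(a)) ⊥ S_k, with θ_k(θ*) = θ*. By (2), it is the equilibrium of Θ ∩ (a+S_k). Its derivative at θ* is the projection Q_k along S_k onto A⁻¹(S_k^⊥).

The map a ↦ (J(θ_k(a)))_{0≤k<d} has Jacobian entries ⟨ν, Q_k u_j⟩ at θ*. These vanish for j ≤ k. So the Jacobian is triangular, with diagonal entries ⟨ν, Q_k u_{k+1}⟩.

Each diagonal entry is a rational function of the basis. To see that it is not identically zero, take u_{k+1} = ν and let the other vectors be a basis of (Aν)^⊥. These vectors together form a basis, because ⟨Aν,ν⟩ > 0. Then Q_kν = ν, and the entry is |ν|².

Thus the Jacobian is invertible for almost every basis. The inverse function theorem finishes the proof. ∎

### Theorem 2

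We use the following consequence of (2). If C ⊂ C′ and v = θ_C − θ_{C′} ≠ 0, then

$$\langle V(\theta_{C'}+\tau v),v\rangle\ge\mu\tau|v|^2>0\qquad(0<\tau\le1).\tag{5}$$

**(a)** Suppose the condition on ∇J holds. By continuity it holds at every point of Θ where V ≠ 0. By (5), J is nondecreasing along the segment from θ_{C′} to θ_C. So L(C′) ≤ L(C).

Conversely, suppose all scaling curves are nonincreasing, and let θ ≠ θ* be interior. The class H = {ξ ∈ Θ : ⟨V(θ), ξ−θ⟩ ≥ 0} has equilibrium θ. Comparing H with its singleton subclasses shows that θ minimizes J on H. Thus ⟨∇J(θ),v⟩ ≥ 0 whenever ⟨V(θ),v⟩ ≥ 0. This makes ∇J(θ) a nonnegative multiple of V(θ).

**(b)** The first assertion is Lemma 6. For the converse, suppose the two vectors are dependent at all interior points. Then ∇J = λV on Θ∖{θ*}, with λ continuous. We show that every continuous scaling curve ℓ(t) = J(θ_t) is monotone on some interval. We may assume ℓ is nonconstant.

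The path θ_t has at most countably many discontinuities. This is proved, independently of the present argument, at the end of Section 5. By Sard's theorem, the critical values of the Cᵈ function J form a null set. The range of ℓ is a nondegenerate interval. So there is t ∈ (0,1) at which the path is continuous, θ_t ≠ θ*, and ∇J(θ_t) ≠ 0.

On a convex neighbourhood of θ_t in Θ, λ has constant sign. By (5), ℓ is monotone near t.

Takagi's function is ½-Hölder, so it has finite 2-variation. It is nowhere differentiable, so it is monotone on no interval. Hence it does not occur. ∎

## 5. Proof of Theorem 3

We sum the inequalities (2) with the weights of a fractional (Grünwald–Letnikov) difference of order β. We then bound the sum from below by Fourier analysis.

### The weights

Write (1−z)^β = 1 − Σ_{h≥1} c_h zʰ. The c_h are nonnegative, nonincreasing, and sum to 1. Their tails T_k = Σ_{h>k} c_h have generating function (1−z)^(β−1). Hence

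$$T_k=\prod_{i=1}^k\Big(1-\frac\beta i\Big),\qquad c_{k+1}=\frac{\beta T_k}{k+1},\qquad\sum_{k=0}^{N-1}T_k=\prod_{i=1}^{N-1}\Big(1+\frac{1-\beta}{i}\Big)\le \mathrm e\,N^{1-\beta}.\tag{6}$$

Let φ(ω) = Σ_h c_h(1−e^{ihω}) = (1−e^{iω})^β. For 0 < ω ≤ π,

$$\varphi(\omega)=(2\sin(\omega/2))^\beta\,e^{-i\sigma(1-\omega/\pi)},\tag{7}$$

and φ(−ω) is the complex conjugate of φ(ω).

### Normalization

Translate so that θ_N = 0. Divide V by γ, so that the modulus is 1 and E stands for E/γ. Then

$$V(x)=x+\nabla Q(x)-W(x),$$

where Q is convex, W is ρ-Lipschitz and W(0) = 0. The last condition is arranged by adding a linear function to Q.

Set x_k = θ_k for 0 ≤ k ≤ N, and x_k = 0 for all other integers k. Define

$$S=\sum_{h\ge1}c_h\sum_{k\in\mathbb Z}\langle V(x_k),x_k-x_{k-h}\rangle .$$

Each inner sum has at most 2N nonzero terms, and these are uniformly bounded. So the series converges absolutely.

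### Upper bound on S

- For k < 0, the terms vanish.
- For k ≥ N, the terms are nonpositive by (2), because x_k = θ_N and every x_j lies in C_N.
- For 0 ≤ k < N and h ≤ k, the terms are nonpositive by (2), because x_{k−h} ∈ C_k.
- For 0 ≤ k < N and h > k, the inner product is ⟨V(x_k),x_k⟩ ≤ E.

By (6),

$$S\le E\sum_{k=0}^{N-1}T_k\le \mathrm e\,E\,N^{1-\beta}.\tag{8}$$

### Lower bound on S

By convexity, for each h,

$$\sum_k\langle\nabla Q(x_k),x_k-x_{k-h}\rangle\ge\sum_k\big(Q(x_k)-Q(x_{k-h})\big)=0 .$$

Put w_k = W(x_k) and r = Re φ. For a finitely supported sequence a, let â(ω) = Σ a_k e^{ikω}. All integrals below are over [−π,π] with measure dω/2π. Parseval's identity gives

$$S\ge\int r|\hat x|^2-\int|\varphi|\,|\hat w|\,|\hat x|.$$

It also gives

$$\int r|\hat a|^2=\frac12\sum_hc_h\sum_k|a_k-a_{k-h}|^2 .$$

Since W is ρ-Lipschitz, this identity shows that ∫ r|ŵ|² ≤ ρ²∫ r|x̂|². By Cauchy–Schwarz,

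$$\int|\varphi||\hat w||\hat x|\le\Big(\int r|\hat x|^2\Big)^{1/2}\Big(\rho^2\int\frac{|\varphi|^2}{r}|\hat x|^2\Big)^{1/2}.$$

The arithmetic–geometric mean inequality now yields

$$S\ge\frac12\int\Big(r-\frac{\rho^2|\varphi|^2}{r}\Big)|\hat x|^2 .$$

By (7), r = |φ|cos ψ with ψ = σ(1−|ω|/π). Cosine is concave on [0,π/2] and cos σ = ρ, so

$$\cos\psi-\rho\ge(1-\rho)|\omega|/\pi .$$

Also |ω| ≥ |1−e^{iω}| and |φ| ≥ |1−e^{iω}|/2. Thus, for ω ≠ 0,

$$r-\frac{\rho^2|\varphi|^2}{r}=|\varphi|\,\frac{\cos^2\psi-\rho^2}{\cos\psi}\ge|\varphi|(\cos\psi-\rho)\ge\frac{1-\rho}{2\pi}\,|1-e^{i\omega}|^2 .$$

Using Parseval once more,

$$S\ge\frac{1-\rho}{4\pi}\sum_k|x_k-x_{k-1}|^2 .$$

Together with (8) and 4πe < 35, this proves (1).

### Consequences

Suppose the loss changes by at least ε across each of m non-overlapping intervals. Apply (1) to the classes at their 2m endpoints. This gives

$$m\varepsilon^2\le\tfrac12R^2(2m)^{1-\beta}\le R^2m^{1-\beta},$$

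so m ≤ (R/ε)ᵖ.

For a chain on [0,1], (2) gives ⟨V(θ_t), θ_t−θ₀⟩ ≤ 0. Strong monotonicity then gives |θ_t−θ₀| ≤ |V(θ₀)|/μ. So a compact set K as in the theorem always exists.

In any partition, the m-th largest absolute loss increment is therefore at most Rm^(−1/p). This gives finite q-variation for q > p. If ρ = 0, then β = 1, and (1) bounds the 2-variation directly. ∎

The same count applies to the increments of θ_t itself. So for each ε > 0, the path has oscillation greater than ε at only finitely many points. It therefore has at most countably many discontinuities, as used in Theorem 2.

## 6. Proof of Theorem 4

### The games

Let Θ = 𝓔 = ℂᴹ × ℝ², viewed as a real Euclidean space. Write θ = (ζ,z,y), and let e_y be the last coordinate of e. Define

$$B(\zeta,z,y)=(\rho e^{i\sigma}\zeta,\,0,\,-y),\qquad f=\tfrac12|\theta-e|^2-e_y,\qquad g=\tfrac12|e-B\theta|^2 .$$

Put κ = 1 − ρe^{iσ} = −i sin σ · e^{iσ}. Then |κ| = sin σ and Re κ = sin²σ. We have b(θ) = Bθ and

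$$V=(\kappa\zeta,\,z,\,2y),\qquad J=\tfrac12|\kappa\zeta|^2+\tfrac12z^2+2y^2+y .$$

The losses are convex quadratics, and Db = B ≠ 0. Since ‖I+B‖ ≤ 1+ρ, the field F = (θ−e, e−Bθ) is (1−ρ)/2-strongly monotone. The equilibrium is the origin. It is not Pareto optimal: at (θ,Bθ) with θ = (0,0,y) and small y < 0, we have f < 0 and g = 0.

The game is ρ-potential with modulus 1, using P = ½|ζ|² + ½z² + y² and U = (ρe^{iσ}ζ,0,0).

For s < t, write Δa = a(s) − a(t) and u = t − s.

**Lemma 7.** Let I ⊂ [0,1], ζ : I → ℂᴹ, and h, ℓ : I → ℝ. Suppose there are numbers D = D(s,t) > 0 such that

$$\langle\kappa\zeta(t),\Delta\zeta\rangle\ge\Delta h+D^2\qquad(s<t).$$

Suppose also that h, ℓ and |ζ|² are bounded in absolute value by A, and that their increments are bounded in absolute value by AD. Then, for some ε > 0 depending only on A, the function ½ + εℓ is the scaling curve of a strict chain. Its equilibria lie in the ball of radius 2.

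*Proof.* Let y(t) be the root near 0 of

$$y+y^2=\varepsilon\big(\ell+h-\tfrac12|\kappa\zeta|^2\big).$$

Put z = (1 − 2y² − 2εh)^{1/2} and θ_t = (√ε ζ(t), z(t), y(t)). For small ε these are defined, |θ_t| ≤ 2, and |Δy| + |Δz| = O(εAD). Substitution gives J(θ_t) = ½ + εℓ(t).

For any real function a we have a(t)Δa = ½Δ(a²) − ½(Δa)². Hence

$$\langle V(\theta_t),\Delta\theta\rangle\ge\varepsilon D^2+\Delta\big(\varepsilon h+\tfrac12z^2+y^2\big)-\tfrac12(\Delta z)^2-(\Delta y)^2 .$$

The function εh + ½z² + y² is identically ½. So the right side is εD² − O(ε²A²D²), which is positive for small ε. Apply Lemma 5. ∎

### Part (a)

Take M = 7N, I = {0, 1/N, …, 1}, and ζ(t) = (√c_m e^{imt})_{1≤m≤M}. Then |ζ|² is constant and at most 1. Moreover,

$$\langle\kappa\zeta(t),\Delta\zeta\rangle=\operatorname{Re}\Big[\kappa\sum_{m\le M}c_m(e^{imu}-1)\Big]=\operatorname{Re}\Big[\kappa\Big(-\varphi(u)+T_M-\sum_{m>M}c_me^{imu}\Big)\Big].$$

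Here 1/N ≤ u ≤ 1. By (7),

$$\operatorname{Re}[\kappa\varphi(u)]=\sin\sigma\,|\varphi(u)|\sin(\beta u/2)\le u/2 .$$

By Abel summation, (6), and the inequality β ≤ sin σ,

$$\Big|\sum_{m>M}c_me^{imu}\Big|\le\frac{c_{M+1}}{\sin(u/2)}\le\frac{\pi N\beta\,T_M}{M+1}\le\tfrac12T_M\sin\sigma .$$

Therefore ⟨κζ(t),Δζ⟩ ≥ −u/2 + ½T_M sin²σ. This is the inequality required in Lemma 7, with

$$h(t)=t,\qquad D^2=\tfrac12\big(u+T_M\sin^2\sigma\big).$$

Note that |Δh| = u ≤ 2D.

Since 1 − β/i ≥ (1−1/i)^β, equation (6) gives T_M ≥ (1−β)M^(−β). Use this bound if β < 1, and use u ≥ 1/N if β = 1. In both cases D ≥ cN^(−β/2) = cN^(−1/p), where c ∈ (0,1] depends only on ρ.

Lemma 7 now applies, with A = 2, to every ℓ bounded by cN^(−1/p). This proves (a) with c_ρ = εc. ∎

### Part (b)

Put α = 2/q ∈ (β,1) and k(ω) = Re[κ(e^{iω}−1)]. Then |k(ω)| ≤ min(2,ω) for ω ≥ 0. We use the standard integral

$$\int_0^\infty(e^{i\omega}-1)\,\omega^{-1-\alpha}\,d\omega=\Gamma(-\alpha)\,e^{-i\pi\alpha/2}.$$

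Since Γ(−α) < 0 and σ < πα/2, it gives

$$\int_0^\infty k(\omega)\,\omega^{-1-\alpha}\,d\omega=\Gamma(-\alpha)\sin\sigma\,\sin\big(\sigma-\tfrac{\pi\alpha}2\big)>0 .$$

So χ(x) = e^{−αx}k(eˣ) has positive integral over ℝ. It is continuous and decays exponentially at both ends. Hence the Riemann sums τΣ_{n∈ℤ} χ(x+nτ) converge to this integral as τ ↓ 0, uniformly in x.

Fix a small τ and put ω_n = e^{nτ}. Taking x = log u, we obtain c > 0 with

$$\sum_{n\in\mathbb Z}\omega_n^{-\alpha}k(\omega_nu)\ge3c\,u^\alpha\qquad(u>0).$$

The terms with n < 0 total at most A₀u, where A₀ = Σ_{n<0} ω_n^(1−α) < ∞. Thus

$$\sum_{n\ge0}\omega_n^{-\alpha}k(\omega_nu)\ge3c\,u^\alpha-A_0u .\tag{9}$$

For each fixed 0 < a < 1, splitting the sum at ω_n u = 1 also gives

$$\sum_{n\ge0}\omega_n^{-a}\min(2,\omega_nu)=O(u^a).\tag{10}$$

To stay in finite dimension, we let widely separated frequencies share a coordinate, as in Assouad's embedding [10]. Put

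$$X_n(t)=\omega_n^{-\alpha/2}e^{i\omega_nt},\qquad\zeta_j(t)=\sum_{n\ge0,\ n\equiv j\ (\mathrm{mod}\ M)}X_n(t)\qquad(1\le j\le M).$$

Then

$$\langle\kappa\zeta(t),\Delta\zeta\rangle=\operatorname{Re}\Big[\kappa\sum_{n\equiv m}X_n(t)\,\overline{\Delta X_m}\Big],$$

and the series converges absolutely. The diagonal terms give the left side of (9). For n < m, the two off-diagonal terms combine as

$$X_n(t)\overline{\Delta X_m}+X_m(t)\overline{\Delta X_n}=\Delta\big(X_n\overline{X_m}\big)-\Delta X_n\,\overline{X_m(s)}+X_m(t)\overline{\Delta X_n}.$$

Summed over n < m with n ≡ m, the last two terms have total modulus at most

$$\frac{2}{e^{M\tau\alpha/2}-1}\sum_{n\ge0}\omega_n^{-\alpha}\min(2,\omega_nu).$$

By (10), we can fix M so that this is at most cu^α. This choice fixes the game. Define

$$h(t)=A_0t+\operatorname{Re}\Big[\kappa\sum_{n<m,\ n\equiv m}X_n(t)\overline{X_m(t)}\Big].$$

We have shown that

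$$\langle\kappa\zeta(t),\Delta\zeta\rangle\ge\Delta h+2c\,u^\alpha .$$

By (10) with a = α/2, we have Σ|ΔX_n| = O(u^(α/2)). Also Σ sup|X_n| < ∞. So h and |ζ|² are bounded and (α/2)-Hölder on [0,1]. Lemma 7, with D² = 2cu^α, shows that every (1/q)-Hölder function occurs.

Finally, let ℓ have finite q-variation. Let Ω(t) be the supremum of Σ|ℓ(t_i)−ℓ(t_{i−1})|^q over partitions of [0,t]. Put

$$\vartheta(t)=\frac{t+\Omega(t)}{1+\Omega(1)} .$$

This function is strictly increasing, and ℓ∘ϑ⁻¹ is (1/q)-Hölder on its range. Extend ℓ∘ϑ⁻¹ to a (1/q)-Hölder function on [0,1] by McShane's theorem. Take a chain (C_t) that realizes the extension. Then (C_{ϑ(t)}) realizes ℓ. ∎

The possibility of an exponent greater than 2 was suggested by the vertical curves of Antonelli and Young [11]. No result of that paper is used.
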